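\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Da}{\partial_t^\alpha}
\newcommand{\oH}{\overline{H}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\title[Sharp exponents in time-fractional homogenization]{Sharp exponents in homogenization of time-fractional Hamilton--Jacobi equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the error in periodic homogenization of one-dimensional Hamilton--Jacobi equations with a Caputo derivative of order $\alpha\in(0,1)$. For Hamiltonians of class $C^\beta$ in the gradient variable, we prove the rate $\ep^{\beta/(1+\beta)}+\ep^{1-\alpha/2}$, and we show that the exponent $\beta/(1+\beta)$ cannot be improved. In particular, the optimal exponent for Lipschitz Hamiltonians is $1/2$ for every $\alpha$. Hamiltonians with finitely many wells have the rate $\ep^{1-\alpha/2}$, and convex ones have the rate $\ep|\log\ep|$, with no regularity beyond continuity. An example shows that level-set convex Hamiltonians can lose a power of $\ep$.
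\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,1)$. For $\ep>0$, let $u^\ep$ be the viscosity solution of
\begin{equation}\label{eq:ep}
\begin{cases}
\Da u^\ep+H\left(\dfrac{x}{\ep},u^\ep_x\right)=0&\text{in }\R\times(0,\infty),\\
u^\ep(\cdot,0)=u_0&\text{on }\R,
\end{cases}
\end{equation}
where
\[
\Da f(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}f'(s)\,ds
\]
is the Caputo derivative. Our standing assumptions on $H\in C(\R\times\R)$ and $u_0$ are the following.
\begin{enumerate}
\item[(A1)] $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[(A2)] $H(y+1,p)=H(y,p)$ for all $y,p$.
\item[(A3)] $u_0$ is bounded and Lipschitz continuous, with Lipschitz constant $L$.
\end{enumerate}
The viscosity theory for such equations is due to Giga and Namba \cite{GN}, Namba \cite{N}, and Topp and Yangari \cite{TY}.

By \cite{LPV}, for each $p$ there is exactly one constant $\oH(p)$ for which the cell problem $H(y,p+v_y)=\oH(p)$ has a periodic viscosity solution, and $\oH$ is continuous and coercive. Mitake and Sato \cite{MS} proved, in every dimension, that $u^\ep$ converges to the solution of
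\begin{equation}\label{eq:eff}
\begin{cases}
\Da\ou+\oH(\ou_x)=0&\text{in }\R\times(0,\infty),\\
\ou(\cdot,0)=u_0&\text{on }\R.
\end{cases}
\end{equation}
Their main theorem \cite[Theorem 1.2]{MS} bounds the error on finite time intervals by $C_\nu\ep^\nu$ for every $\nu<1/3$, under two more assumptions:
\begin{enumerate}
\item[(A4)] $H$ is globally Lipschitz continuous.
\item[(A5)] $H(y,p)\ge C^{-1}|p|-C$ for some $C>0$.
\end{enumerate}

We determine the optimal exponent for this class in one dimension, and we describe how the exponent changes with the regularity and the shape of $H(y,\cdot)$. Write $\beta>0$ as $\beta=k+\gamma$, with $k$ an integer and $0<\gamma\le1$. We say that $H$ is \emph{of class $C^\beta$ in $p$} if the functions $H(y,\cdot)$ are bounded in $C^{k,\gamma}$ on each bounded interval, uniformly in $y$. Thus $\beta=1$ means locally Lipschitz. We say that $H$ has \emph{finitely many wells} if, on each bounded interval, $H(y,\cdot)$ is piecewise monotone and the number of pieces is bounded uniformly in $y$. This covers Hamiltonians that are level-set convex in $p$, and polynomials in $p$ with continuous coefficients.

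We have three main results. In the first two, $C$ depends only on $\alpha$, $H$ and $L$, and neither (A4) nor (A5) is assumed.

\begin{Th}\label{th:main}
Assume (A1)--(A3) and one of the following.
\begin{enumerate}
\item[(i)] $H$ is of class $C^\beta$ in $p$, and $\nu=\min\left\{\frac{\beta}{1+\beta},\,1-\frac\alpha2\right\}$.
\item[(ii)] $H$ has finitely many wells, and $\nu=1-\frac\alpha2$.
\end{enumerate}
Then
\[
|u^\ep(x,t)-\ou(x,t)|\le C\ep^\nu t^{\alpha(1-\nu)}\qquad\text{for all }x\in\R,\ t\ge0,\ \ep>0.
\]
\end{Th}

\begin{Th}\label{th:convex}
Assume (A1)--(A3), and let $H$ be convex in $p$. Then
\[
|u^\ep(x,t)-\ou(x,t)|\le C\ep\log\left(2+\frac{t^\alpha}{\ep}\right)\qquad\text{for all }x\in\R,\ t\ge0,\ \ep>0.
\]
If also $\oH(p)-\min\oH\ge c\dist(p,\operatorname{argmin}\oH)$ for some $c>0$, then the right-hand side can be replaced by $C\ep$. This applies to $H=a(y)|p|+V(y)$ with $a>0$.
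\end{Th}

\begin{Th}\label{th:lower}
Put $\mathcal E(\ep)=\|u^\ep(\cdot,1)-\ou(\cdot,1)\|_{L^\infty(\R)}$. In each case below there are $H$ and $u_0$, independent of $\ep$ and satisfying (A1)--(A3) and (A5), for which the stated bound holds along a sequence $\ep\to0$.
\begin{enumerate}
\item[(a)] $H$ is convex in $p$ and satisfies (A4), and $\mathcal E(\ep)\ge\ep/16$.
\item[(b)] Let $\beta>0$ and a positive function $\omega$ with $\omega(0+)=0$ be given. Then $H$ is of class $C^\beta$ in $p$, satisfies (A4) if $\beta\ge1$, and $\mathcal E(\ep)\ge\omega(\ep)\ep^{\beta/(1+\beta)}$.
\item[(c)] $H$ is level-set convex in $p$ and satisfies (A4), and $\mathcal E(\ep)\ge\ep^{1-\gamma_0}$ for some $\gamma_0=\gamma_0(\alpha)>0$.
\end{enumerate}
\end{Th}

Consequently, under the hypotheses (A1)--(A5) of \cite{MS}, the optimal exponent in one dimension is $1/2$ for every $\alpha\in(0,1)$. In the class $C^\beta$ it is $\beta/(1+\beta)$ whenever $\beta\le(2-\alpha)/\alpha$. For convex Hamiltonians it is $1$, up to a logarithm. Two questions are not settled here. For Hamiltonians with finitely many wells, we only place the optimal exponent in $[1-\alpha/2,\,1-\gamma_0]$, and there is a corresponding gap for $\beta>(2-\alpha)/\alpha$. We also do not know whether the logarithm in Theorem \ref{th:convex} is ever needed.

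The proof of Theorem \ref{th:main} starts, like those in \cite{CDI,MS}, from a doubled form of Evans' perturbed test function \cite{E}. We do not test the equations at its maximum point, however. We maximize its minimum over several consecutive periods. On these periods the function is within $O(\ep^2/\delta)$ of its maximum, where $\delta$ is the doubling parameter, and this deficit costs only $O(\ep^{2-\alpha}/\delta)$ in the Caputo derivative. We may then freeze time. In the stationary problem that remains, we cut one period out of the subsolution and repeat it, which produces a subsolution of the cell problem (Lemma \ref{lem:static}). The only loss occurs at the junction, and it is controlled by the distance from $H(y,\cdot)$ to piecewise monotone functions.

For $\alpha=1$, the general rate $\ep^{1/3}$ is due to Capuzzo-Dolcetta and Ishii \cite{CDI}. For convex Hamiltonians the rate $\ep$ was obtained by Tran and Yu \cite{TrY}, after results in \cite{MTY,Tu} that include dimension one. Apart from \cite{MS}, the closest work to ours is that of Jang, Sun, Tran and Yu \cite{JSTY}. For $\alpha=1$ and Lipschitz Hamiltonians, they proved that the optimal rate is $\ep^{1/2}$ in dimension one and $\ep^{1/3}$ in dimensions three and higher. The case $\beta=1$ of Theorems \ref{th:main} and \ref{th:lower}(b) is the fractional counterpart of their one-dimensional theorem.

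\medskip
\noindent\textbf{Organization of the paper.}
Section 2 fixes the notion of solution and records the comparison tools. Section 3 gives bounds that are uniform in $\ep$. Section 4 treats correctors and the stationary lemma. Theorems \ref{th:main} and \ref{th:convex} are proved in Section 5, and Theorem \ref{th:lower} in Section 6.

\section{Preliminaries}

A function given for $t\ge0$ is extended to $t<0$ by its initial value. Then, by \cite[Proposition 2.1]{MS},
\begin{equation}\label{eq:march}
\Da f(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{f(t)-f(t-\tau)}{\tau^{1+\alpha}}\,d\tau .
\end{equation}
We take \eqref{eq:march} as the definition of $\Da$, also for bounded functions that are not constant for $t<0$. We write
\[
\theta(t)=\frac{t_+^\alpha}{\Gamma(1+\alpha)},\qquad\langle y\rangle=\sqrt{1+y^2},
\]
so that $\Da\theta=1$ for $t>0$. All functions of $(x,t)$ below are continuous, and bounded on $K\times(-\infty,T]$ for compact $K$ and finite $T$.

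\begin{Def}
A function $u$ is a subsolution with Hamiltonian $F(x,p)$ if
\[
\Da u(\hat x,\hat t)+F(\hat x,\varphi_x(\hat x,\hat t))\le0
\]
whenever $\varphi\in C^1$, $\hat t>0$, and $u-\varphi$ has a local maximum at $(\hat x,\hat t)$ relative to $\{t\le\hat t\}$. Supersolutions are defined symmetrically, and a solution is both.
\end{Def}

This is one of the usual equivalent definitions; see \cite[Proposition 2.3]{MS}. Suppose that $u$ is locally Lipschitz in $t>0$, locally uniformly in $x$. Then $\Da u$ is continuous for $t>0$, and $u$ is a subsolution if and only if
\begin{equation}\label{eq:slice}
F(x,u_x(\cdot,t))\le-\Da u(x,t)\quad\text{in the viscosity sense, for each fixed }t>0.
\end{equation}
To obtain \eqref{eq:slice}, penalize the time variable by $|s-t|^2/\gamma$ and let $\gamma\to0$. The converse is immediate. The same applies to supersolutions.

The next lemma is a variant of \cite[Lemma 3.4]{GN} and \cite[Lemma 5.2]{MS}.

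\begin{Lem}\label{lem:double}
Let $u$ be a subsolution with Hamiltonian $F$ and $w$ a supersolution with Hamiltonian $G$, where $F,G$ are continuous. Let $\psi\in C^1(\R^2)$ and $\kappa\in\R$. Suppose that
\[
u(x,t)-w(y,t)-\psi(x,y)-\kappa\theta(t)
\]
is maximal at $(\hat x,\hat y,\hat t)$, with $\hat t>0$, among all $(x,y)$ near $(\hat x,\hat y)$ and all $t\le\hat t$. Then
\[
\kappa+F(\hat x,\psi_x(\hat x,\hat y))\le G(\hat y,-\psi_y(\hat x,\hat y)).
\]
\end{Lem}

\begin{proof}
Replacing $u,F$ by $u-\kappa\theta,F+\kappa$, we may take $\kappa=0$. Maximize
\[
u(x,t)-w(y,s)-\psi(x,y)-\frac{|t-s|^2}{\gamma}-|x-\hat x|^2-|y-\hat y|^2-|t-\hat t|^2
\]
over a small neighborhood of $(\hat x,\hat y,\hat t,\hat t)$ in $\{t,s\le\hat t\}$. The maximizers $(x_\gamma,y_\gamma,t_\gamma,s_\gamma)$ tend to this point as $\gamma\to0$. Shifting both times by $\tau$ shows that
\[
\Delta_\gamma(\tau):=u(x_\gamma,t_\gamma)-u(x_\gamma,t_\gamma-\tau)-w(y_\gamma,s_\gamma)+w(y_\gamma,s_\gamma-\tau)\ge-C\min\{\tau,1\}.
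\]
Moreover $\lim_{\gamma\to0}\Delta_\gamma(\tau)\ge0$ for each $\tau$. Subtract the two viscosity inequalities and apply Fatou's lemma in \eqref{eq:march}.
\end{proof}

\begin{Prop}[Comparison]\label{prop:comp}
Let $O\subset\R$ be an open interval, possibly $\R$. Let $F$ be uniformly continuous on $\R\times[-r,r]$ for each $r$. Let $u,w$ be bounded on $\overline O\times(-\infty,T]$, and let them be a subsolution and a supersolution in $O\times(0,T]$ with Hamiltonian $F$. Assume that $u\le w$ for $x\in\partial O$, and that $u\le g\le w$ for $t\le0$, for some Lipschitz function $g(x)$. If $F$ is uniformly continuous on $\R^2$, or if one of $u,w$ is Lipschitz in $x$, then $u\le w$.
\end{Prop}

\begin{proof}
If not, fix $\kappa>0$ with $\sup(u-w-\kappa\theta)>0$, and take $\psi=|x-y|^2/\gamma+\mu\langle y\rangle$. For small $\mu$, and then small $\gamma$, the function in Lemma \ref{lem:double} has a maximum with $\hat x,\hat y\in O$ and $\hat t>0$. Thus
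\[
\kappa\le F(\hat y,p+O(\mu))-F(\hat x,p),\qquad p=2(\hat x-\hat y)/\gamma.
\]
Here $\hat x-\hat y\to0$, and $p$ stays bounded in the Lipschitz case. This contradicts uniform continuity.
\end{proof}

\section{Regularity estimates}

Solutions of \eqref{eq:ep} and \eqref{eq:eff} are understood to be bounded on each strip $\R\times[0,T]$. The time-shift argument below has a classical analogue for Volterra equations with accretive operators \cite{G}.

\begin{Lem}\label{lem:shift}
Let $u$ be a solution on $\R\times(0,\infty)$ with Lipschitz initial value, for which Proposition \ref{prop:comp} is available. If $u\le u(\cdot,0)+a\theta$ for some $a\in\R$, then $u-a\theta$ is nonincreasing in $t$. If $u\ge u(\cdot,0)+a\theta$, then $u-a\theta$ is nondecreasing.
\end{Lem}

\begin{proof}
For $h>0$, the function $u(x,t+h)-a(\theta(t+h)-\theta(t))$ solves the same equation for $t>0$. In the first case it is at most $u(x,0)$ for $t\le0$, so it is at most $u$ everywhere. The second case is symmetric.
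\end{proof}

Let $M=\max\{|H(y,p)|:y\in\R,\ |p|\le L\}$. Fix $R>L$ such that $H>M+1$ for $|p|\ge R$.

\begin{Prop}\label{prop:reg}
Each of \eqref{eq:ep} and \eqref{eq:eff} has a unique solution $u$, and
\[
|u(x,t)-u(x,s)|\le M|\theta(t)-\theta(s)|,\qquad|\Da u|\le M,\qquad|u_x|\le R.
\]
\end{Prop}

\begin{proof}
The Hamiltonian $H_*=\min\{H,M+1\}$ is bounded and uniformly continuous. Perron's method \cite{GN,N,TY} gives a solution $u$ of \eqref{eq:ep} with $H_*$ in place of $H$, lying between the barriers $u_0\pm M\theta$. Lemma \ref{lem:shift} gives the first estimate, and \eqref{eq:march} then gives the second. By \eqref{eq:slice}, $H_*(x/\ep,u_x)\le M$. Hence $|u_x|\le R$, and $u$ is a subsolution for $H$. It is a supersolution because $H\ge H_*$. Uniqueness follows from Proposition \ref{prop:comp}. The proof for \eqref{eq:eff} is the same, since $\min_yH(y,p)\le\oH(p)\le\max_yH(y,p)$.
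\end{proof}

\section{Correctors and a stationary lemma}

We use two standard facts about stationary inequalities in the viscosity sense. The first follows by doubling variables. The second follows from the first by comparison with a corrector.
\begin{enumerate}
\item[(F1)] If $U$ is Lipschitz, $H(y,U')\le c$ and $H(y,Z')\ge c'>c$ in an open set, then $U-Z$ has no local maximum there.
\item[(F2)] If $U$ is Lipschitz, $U(y)-py$ is periodic and $H(y,U')\le c$ in $\R$, then $\oH(p)\le c$.
\end{enumerate}

The next lemma rests on the known ordering of periodic solutions of the viscous cell problem in one dimension; compare \cite{KY}.

\begin{Lem}\label{lem:corr}
There are Lipschitz periodic solutions $v(\cdot,p)$ of $H(y,p+v_y)=\oH(p)$ such that $|v(y,p)-v(y,q)|\le|p-q|$ for all $y,p,q$.
\end{Lem}

\begin{proof}
For $\eta>0$, take $H_\eta$ smooth, periodic in $y$, bounded and Lipschitz, with $|H_\eta-\min\{H,1/\eta\}|\le\eta$. Consider
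\[
\eta q'=H_\eta(y,q)-c,\qquad q(0)=a.
\]
The value $q(1)$ is continuous in $(a,c)$, and it decreases strictly from $+\infty$ to $-\infty$ as $c$ increases. So for each $a$ exactly one $c$ gives a periodic solution $q_a$, and $q_a$ depends continuously on $a$.

Two distinct periodic solutions never meet. If their constants agree, this is uniqueness for the ODE. If not, their difference has a derivative of the same strict sign at every zero, so by periodicity it has no zero. Thus $q_a(y)$ increases with $a$. Since $|q_a'|\le2\|H_\eta\|_\infty/\eta$, each $p\in\R$ is the mean of exactly one $q_a$. Put $v^\eta(y,p)=\int_0^y(q_a-p)$. For $p<p'$ and $0\le y\le1$, the ordering gives
\[
0\le v^\eta(y,p')-v^\eta(y,p)+(p'-p)y\le p'-p.
\]
Hence $v^\eta$ is $1$-Lipschitz in $p$.

Evaluating the ODE at the extrema of $v^\eta(\cdot,p)$ gives $|c|\le\max_y|H_\eta(y,p)|$. At the extrema of $q_a$ we have $H_\eta(y,q_a)=c$. By (A1), $q_a$ is therefore bounded as $\eta\to0$, locally uniformly in $p$. A subsequence of $v^\eta$ converges locally uniformly in $(y,p)$. Stability of viscosity solutions and uniqueness of $\oH(p)$ finish the proof.
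\end{proof}

For an integer $m\ge1$ and a compact interval $J$, let $\mathcal M_m(J)$ be the set of continuous functions on $J$ made of at most $m$ monotone pieces. Set
\[
E_m(\ell)=\sup\Big\{\inf_{f\in\mathcal M_m(J)}\|H(y,\cdot)-f\|_{L^\infty(J)}:\ y\in\R,\ J\subset[-R,R],\ |J|\le\ell\Big\}.
\]
If $H$ has finitely many wells, then $E_m=0$ for some $m$. If $H$ is of class $C^\beta$ in $p$, with $\beta=k+\gamma$, then Taylor polynomials give $E_{k+1}(\ell)\le C\ell^\beta$.

\begin{Lem}\label{lem:static}
Let $n=m+1$, $I=[-n-1,2n+1]$, $y_0,p\in\R$ and $\lambda>0$. Put
\[
\phi_q(\xi)=q\xi+v(y_0+\xi,q)-v(y_0,q).
\]
Let $U,W$ be Lipschitz on $I$, with $|U'|\le R$, and let $D=U-W$. Assume the following.
\begin{enumerate}
\item[(a)] $|U(l)-pl|\le\lambda$ for all $l\in I\cap\Z$, and $|W'-p|\le\lambda$.
\item[(b)] In the viscosity sense, $\oH(W')\ge c'$ in $\operatorname{int}I$, and $H(y_0+\xi,U')\le c$ in
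\[
\Omega=\{\xi\in\operatorname{int}I:\ U(\xi)-\phi_p(\xi)>-(4n+8)\lambda\}.
\]
\item[(c)] There are integers $i\in[-n-1,-1]$ and $j\in[n,2n]$ such that $D(i)\le D(i+1)$ and $D(j)\ge D(j+1)$.
\end{enumerate}
Then $c'\le c+2E_m(4\lambda)$.
\end{Lem}

\begin{proof}
We may assume that $c'>c$.

\smallskip
STEP 1. We show that $[0,n]\subset\Omega$ and
\begin{equation}\label{eq:chord}
\oH\big(U(\xi+1)-U(\xi)\big)\ge c'\qquad\text{for }0\le\xi\le m.
\end{equation}
By (c), there are differentiability points $\eta_-\in(i,i+1)$ and $\eta_+\in(j,j+1)$ of $W$ with
\[
p_-:=W'(\eta_-)\le U(i+1)-U(i),\qquad p_+:=W'(\eta_+)\ge U(j+1)-U(j).
\]
We have $\oH(p_\pm)\ge c'$ and $|p_\pm-p|\le\lambda$. By Lemma \ref{lem:corr}, $|\phi_{p_\pm}-\phi_p|\le(2n+3)\lambda$ on $I$.

Let $f=U-\phi_{p_-}$, so that $f(i)\le f(i+1)$. Wherever $f\ge f(i+1)$, assumption (a) gives $U-\phi_p\ge-(4n+7)\lambda$. Interior points of this kind lie in $\Omega$, and by (F1) they are not local maxima of $f$. Hence, for $i+1<b\le j+1$, the maximum of $f$ over $[i,b]$ is attained only at $b$. So $f$ is strictly increasing on $[i+1,j+1]$, and $[0,n]\subset\Omega$. In the same way, $U-\phi_{p_+}$ is strictly decreasing on $[i,j]$.

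For $0\le\xi\le m$, the number $P=U(\xi+1)-U(\xi)$ therefore satisfies $p_-<P<p_+$. It follows that $W(\eta)-P\eta$ has an interior minimum on $[\eta_-,\eta_+]$. This gives \eqref{eq:chord}.

\smallskip
STEP 2. By (a), $\int_0^1(U'(\xi+m)-U'(\xi))\,d\xi\le4\lambda$. Choose $\xi\in(0,1)$ such that $q_l=U'(\xi+l)$ exists for $l=0,\dots,m$ and $q_m-q_0\le4\lambda$. By Step 1 and periodicity, $H(y_0+\xi,q_l)\le c$ for all these $l$. We claim that, for some $l<m$,
\begin{equation}\label{eq:junction}
H(y_0+\xi,q)\le c+2E_m(4\lambda)\qquad\text{whenever }q_l\le q\le q_{l+1}.
\end{equation}
This is clear if $q_{l+1}\le q_l$ for some $l$. Otherwise $q_0<\dots<q_m$. Each function in $\mathcal M_m([q_0,q_m])$ is then monotone on one of the $m$ intervals $[q_l,q_{l+1}]$, and \eqref{eq:junction} follows from the definition of $E_m$.

Extend $U|_{[\xi+l,\xi+l+1]}$ to a Lipschitz function on $\R$ with $1$-periodic derivative. At each junction the left derivative is $q_{l+1}$ and the right derivative is $q_l$. So the superdifferential there is $\{q:q_l\le q\le q_{l+1}\}$. By \eqref{eq:junction} and (F2),
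\[
\oH\big(U(\xi+l+1)-U(\xi+l)\big)\le c+2E_m(4\lambda).
\]
Together with \eqref{eq:chord}, this proves the lemma.
\end{proof}

\section{Rate of convergence}

The following estimate holds for every continuous Hamiltonian.

\begin{Prop}\label{prop:master}
Assume (A1)--(A3), and let $m\ge1$. There are $C>0$ and $\delta_0\in(0,1)$, depending only on $\alpha,H,L,m$, such that for $0<\ep\le\delta\le\delta_0$,
\[
\|u^\ep-\ou\|_{L^\infty(\R\times[0,1])}\le C\left(\delta+\frac{\ep^{2-\alpha}}{\delta}+E_m\Big(\frac{C\ep}{\delta}\Big)\right).
\]
\end{Prop}

\begin{proof}
We bound $u^\ep-\ou$ from above. Once Proposition \ref{prop:reg} and Lemma \ref{lem:corr} are known, coercivity plays no further role here or in Lemma \ref{lem:static}. The opposite bound thus follows by applying the same argument to $-u^\ep$ and $-\ou$, with $-H(y,-p)$, $-\oH(-p)$ and $-v(y,-p)$.

\smallskip
STEP 1. We regularize in the variables $x$ and $\log t$. For $0\le t\le1$ and $0<\mu<1$, set
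\begin{align*}
U(x,t)&=\max_{z\in\ep\Z,\ |\sigma|\le1}\Big\{u^\ep(x+z,e^\sigma t)-\frac{z^2+\sigma^2}{2\delta}\Big\},\\
W(y,t)&=\min_{z\in\R,\ |\sigma|\le1}\Big\{\ou(y+z,e^\sigma t)+\frac{z^2+\sigma^2}{2\delta}\Big\}+\mu\langle y\rangle.
\end{align*}
By Proposition \ref{prop:reg}, optimal pairs satisfy $|z|+|\sigma|\le C\delta$. We take $\delta_0$ so small that $|\sigma|\le1/2$. The functions $U$ and $W-\mu\langle y\rangle$ are within $C\delta$ of $u^\ep$ and $\ou$. They are $R$-Lipschitz in space and locally Lipschitz in $t>0$. Shifting an optimal pair gives the usual semiconvexity properties:
\begin{itemize}
\item second differences in space with step $h$ are at least $-2h^2/\delta$, for $U$ if $h\in\ep\Z$, and for $-W$ if $h\in\R$;
\item $U(x,e^{-\sigma}t)+\frac{\sigma^2}{2\delta}$ and $-W(y,e^{-\sigma}t)+\frac{\sigma^2}{2\delta}$ are convex in $\sigma\ge0$.
\end{itemize}

For small $\mu$ and each $t\in(0,1]$ we have, in the viscosity sense,
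\begin{equation}\label{eq:UW}
H(x/\ep,U_x)\le-\Da U+C_0\delta,\qquad\oH(W_y)\ge-\Da W-C_0\delta.
\end{equation}
Indeed, let $(z,\sigma)$ be optimal for $U(x,t)$. Up to an additive constant, $u^\ep(\cdot+z,e^\sigma\cdot)$ lies below $U$ and touches it at $(x,t)$. Hence
\[
\Da U(x,t)\le e^{\alpha\sigma}(\Da u^\ep)(x+z,e^\sigma t)\le(\Da u^\ep)(x+z,e^\sigma t)+C\delta .
\]
Now use \eqref{eq:slice} and $z\in\ep\Z$. The argument for $W$ is the same, and the term $\mu\langle y\rangle$ is absorbed by the continuity of $\oH$.

\smallskip
STEP 2. Put $d=\ep^2/\delta$ and $n=m+1$. For $\kappa>0$, define on $\R^2\times[0,1]$
\[
\Phi(x,y,t)=U(x,t)-W(y,t)-\ep v\Big(\frac x\ep,\frac{x-y}\delta\Big)-\frac{|x-y|^2}{2\delta}-\kappa\theta(t).
\]
Since $|v(y,p)|\le C+|p|$ and $\ep\le\delta$, the function $\Phi$ tends to $-\infty$ at spatial infinity, and $\Phi(\cdot,\cdot,0)\le C_1\delta$. Let $S=\max\Phi$. Let $(\hat x,\hat y,\hat t)$ maximize
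\[
\Psi(x,y,t)=\min_{l=0,\dots,n}\Phi(x+l\ep,y+l\ep,t).
\]
These shifts do not change the last three terms of $\Phi$. Semiconvexity at a maximum point of $\Phi$ gives $\Psi\ge S-Cd$ there. Hence
\begin{equation}\label{eq:near}
\Phi(\hat x,\hat y,\hat t)\ge S-Cd.
\end{equation}

We shall apply Lemma \ref{lem:static} with $y_0=\hat x/\ep$, $p=(\hat x-\hat y)/\delta$ and
\[
\tilde U(\xi)=\frac{U(\hat x+\ep\xi,\hat t)-U(\hat x,\hat t)}{\ep},\qquad
\tilde W(\eta)=\frac{W(\hat y+\ep\eta,\hat t)-W(\hat y,\hat t)}{\ep}.
\]
For $|\xi|,|\eta|\le2n+2$, Lemma \ref{lem:corr} gives
\begin{equation}\label{eq:expand}
\Phi(\hat x+\ep\xi,\hat y+\ep\eta,\hat t)-\Phi(\hat x,\hat y,\hat t)
=\ep\big(\tilde U(\xi)-\phi_p(\xi)\big)-\ep\big(\tilde W(\eta)-p\eta\big)+O(d).
\end{equation}
By \eqref{eq:near}, the left-hand side is at most $Cd$. Taking $\eta=0$, and then $\xi=0$, we obtain
\[
\tilde U(\xi)\le\phi_p(\xi)+C\ep/\delta,\qquad\tilde W(\eta)\ge p\eta-C\ep/\delta.
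\]
For integers $l$ in this range we also have $\tilde U(l)+\tilde U(-l)\ge-C\ep/\delta$, so $|\tilde U(l)-pl|\le C\ep/\delta$. The function $\tilde W(\eta)-p\eta-\ep\eta^2/\delta$ is concave, vanishes at $0$, and is at least $-C\ep/\delta$ for $|\eta|\le2n+2$. Its Lipschitz constant on $I$ is therefore $O(\ep/\delta)$. Thus (a) holds with $\lambda=C_2\ep/\delta$, where $C_2$ is independent of $\kappa$. We now fix
\[
\kappa=3C_0\delta+2E_m(4\lambda),
\]
and note that $\kappa\le C$.

Next let $D=\tilde U-\tilde W$. By maximality of $\Psi$, the minimum of $D$ over $\{0,\dots,n\}$ is at least its minimum over $\{-n-1,\dots,-1\}$, and at least its minimum over $\{n+1,\dots,2n+1\}$. So $D$ cannot be strictly decreasing on $\{-n-1,\dots,0\}$, nor strictly increasing on $\{n,\dots,2n+1\}$. This is (c).

\smallskip
STEP 3. We claim that, for a large constant $C_3$,
\begin{equation}\label{eq:S}
S\le C_1\delta+C_3d\ep^{-\alpha}.
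\end{equation}
Suppose not. Then $\hat t>0$ by \eqref{eq:near}. Take any $\xi\in\Omega$ and $\eta\in I$, and put $f(t)=\Phi(\hat x+\ep\xi,\hat y+\ep\eta,t)$. By \eqref{eq:near}, \eqref{eq:expand} and the definition of $\Omega$, we have $f(\hat t)\ge S-Cd$. Hence $f(e^{-\sigma}\hat t)-f(\hat t)\le Cd$ for all $\sigma\ge0$.

The function $f(e^{-\sigma}\hat t)-f(\hat t)+C\sigma^2/\delta$ is convex in $\sigma$. It vanishes at $\sigma=0$ and is at most $Cd$ at $\sigma=\ep$. Therefore
\[
f(\hat t)-f(e^{-\sigma}\hat t)\ge-Cd\min\{1,\sigma/\ep\}\qquad\text{for }\sigma\ge0.
\]
Changing variables in \eqref{eq:march}, we find
\begin{align*}
\Gamma(1-\alpha)\,\hat t^{\alpha}\Da f(\hat t)
&=f(\hat t)-f(0)+\alpha\int_0^\infty\big(f(\hat t)-f(e^{-\sigma}\hat t)\big)\frac{e^{-\sigma}\,d\sigma}{(1-e^{-\sigma})^{1+\alpha}}\\
&\ge(C_3-C)d\ep^{-\alpha}\ge0.
\end{align*}
In other words,
\[
\Da U(\hat x+\ep\xi,\hat t)-\Da W(\hat y+\ep\eta,\hat t)\ge\kappa\qquad\text{for all }\xi\in\Omega,\ \eta\in I.
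\]
By \eqref{eq:UW}, assumption (b) holds with
\[
c=C_0\delta-\inf_{\xi\in\Omega}\Da U(\hat x+\ep\xi,\hat t),\qquad
c'=-C_0\delta-\sup_{\eta\in I}\Da W(\hat y+\ep\eta,\hat t).
\]
But $c'-c\ge\kappa-2C_0\delta>2E_m(4\lambda)$, contrary to Lemma \ref{lem:static}. This proves \eqref{eq:S}.

The proposition follows from $\Phi(x,x,t)\le S$ on letting $\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $m$ with $E_m(\ell)\le C\ell^\beta$ in case (i), and with $E_m=0$ in case (ii). Take $\delta=\ep^\nu$. We have $2-\alpha-\nu\ge\nu$, and in case (i) also $\beta(1-\nu)\ge\nu$. If $\ep^\nu\le\delta_0$, Proposition \ref{prop:master} bounds the error at time $1$ by $C\ep^\nu$. For larger $\ep$ the same bound follows from $|u^\ep-\ou|\le2M\theta$.

For $t>0$, the function $(x,s)\mapsto t^{-\alpha}u^\ep(t^\alpha x,ts)$ solves \eqref{eq:ep} with parameter $\ep t^{-\alpha}$, and its initial value is $L$-Lipschitz. The same scaling preserves \eqref{eq:eff}. So the error at time $t$ is at most $Ct^\alpha(\ep t^{-\alpha})^\nu$.
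\end{proof}

For convex Hamiltonians we double variables at the scale $\ep$ itself, with a test function obtained as an envelope of correctors. Envelopes of this kind serve as barriers for viscous equations in \cite{CCCPQ}.

\begin{proof}[Proof of Theorem \ref{th:convex}]
Let $c_0=\max_y\min_pH(y,p)$, with the maximum attained at $y_0$. Put $H^+=\max\{H,c_0\}$.

\smallskip
STEP 1. Let $\tilde u$ solve \eqref{eq:ep} with initial value
\[
\tilde u_0(x)=\min\{u_0(z)+R|x-z|:\ z\in\ep(y_0+\Z)\}.
\]
By comparison, $|\tilde u-u^\ep|\le C\ep$. Each cone in this minimum is a supersolution of $H(x/\ep,w')=c_0$, because $H(y_0,\cdot)\ge c_0$ and $H(\cdot,\pm R)\ge M\ge c_0$. Hence $\tilde u\le\tilde u_0-c_0\theta$, and Lemma \ref{lem:shift} gives $\Da\tilde u\le-c_0$. Thus $\tilde u$ is also a solution with Hamiltonian $H^+(x/\ep,p)$.

\smallskip
STEP 2. For $c>c_0$, let $g_-(y,c)<g_+(y,c)$ be the two roots of $H(y,\cdot)=c$. They are continuous, and $\pm g_\pm$ is increasing and concave in $c$. Their means $\bar g_\pm(c)$ satisfy $\oH(\bar g_\pm(c))=c$, and $\oH$ is convex with minimum $c_0$.

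Fix $\rho\in(0,1]$, and put $c_1=c_0+\rho$ and $p^\pm=\bar g_\pm(c_1)$. Define
\[
\varphi(x,p)=\int_0^xg_\pm(s,\oH(p))\,ds\qquad\text{for }\pm(p-p^\pm)\ge0,
\]
and extend $\varphi$ affinely in $p$ to $[p^-,p^+]$. Then $\varphi(x,p)-px$ is periodic in $x$, the derivative $\varphi_x$ is continuous, and convexity gives
\begin{equation}\label{eq:rho}
|H^+(x,\varphi_x(x,p))-\oH(p)|\le\rho.
\end{equation}

Fix $x\in[0,1]$. Since $\varphi_x$ increases with $p$ and has mean $p$, we have $0\le\varphi_p\le1$. On either outer branch, $\varphi_p=a(c)/\tau(c)$ almost everywhere. Here $c=\oH(p)$ and, with right derivatives in $c$,
\[
a(c)=\int_0^x|\partial_cg_\pm(s,c)|\,ds,\qquad\tau(c)=\tau_\pm(c)=|\bar g_\pm'(c)|.
\]
Both $a$ and $\tau-a$ are nonnegative and nonincreasing. For $c<c'$, it follows that
\[
\frac{a(c')}{\tau(c')}-\frac{a(c)}{\tau(c)}\le a(c')\Big(\frac1{\tau(c')}-\frac1{\tau(c)}\Big)\le1-\frac{\tau(c')}{\tau(c)}\le\log\frac{\tau(c)}{\tau(c')}.
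\]
The same inequality for $\tau-a$ bounds the left-hand side from below by $-\log(\tau(c)/\tau(c'))$.

Define $B$ by $B(0)=0$, $B'(p)=p$ on $(p^-,p^+)$, and
\[
B'(p)=p\pm\Big(1+\log\frac{\tau_\pm(c_1)}{\tau_\pm(\oH(p))}\Big)\qquad\text{for }\pm(p-p^\pm)>0.
\]
The preceding estimates show that $\varphi(x,\cdot)-B$ and $-\varphi(x,\cdot)-B$ are strictly concave. By periodicity this holds for all $x\in\R$. Consequently the maximizer $p$ in
\[
\psi^\pm(x,y)=\max_{|p|\le L+1}\big\{\pm(\varphi(x,p)-py)-B(p)\big\}
\]
is unique. So $\psi^\pm\in C^1$, with $\psi^\pm_x=\pm\varphi_x(x,p)$ and $\psi^\pm_y=\mp p$.

Since $\oH$ is locally Lipschitz, $\tau_\pm$ is bounded away from zero on bounded sets. Hence
\begin{equation}\label{eq:A}
\big|\psi^\pm(x,y)-(L+1)|x-y|\big|\le A_\rho:=C\log\big(2+\tau_+(c_1)+\tau_-(c_1)\big).
\end{equation}

\smallskip
STEP 3. For $T>0$, consider on $\R^2\times[0,T]$ the two functions
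\[
\pm\big(\tilde u(x,t)-\ou(y,t)\big)-\ep\psi^\pm(x/\ep,y/\ep)-\mu\langle y\rangle-2\rho\theta(t).
\]
At a maximum with $t>0$, Lemma \ref{lem:double} would give some $|p|\le L+1$ with
\[
2\rho\le\big|H^+(x/\ep,\varphi_x(x/\ep,p))-\oH(p+O(\mu))\big|.
\]
For small $\mu$ this contradicts \eqref{eq:rho}. So both maxima are attained at $t=0$. Using \eqref{eq:A} and letting $\mu\to0$, we get
\[
|u^\ep-\ou|\le C\ep+2A_\rho\ep+2\rho\theta(t).
\]
Concavity gives $\tau_\pm(c_1)\le|\bar g_\pm(c_1)-\bar g_\pm(c_0+)|/\rho\le C/\rho$. The choice $\rho=\min\{1,\ep t^{-\alpha}\}$ proves the first assertion. Under the additional hypothesis, the same difference quotient is bounded independently of $\rho$, and we let $\rho\to0$. For $H=a(y)|p|+V(y)$ the functions $\bar g_\pm$ are affine, so that hypothesis holds.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem \ref{th:lower}(a)]
Take $H=|p|-\sin^2\pi y$ and $u_0=0$. Then $\oH(0)=0$ and $\ou=0$. Let
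\[
w(x,t)=\tfrac14\min\big\{(\ep/4-|x-\ep/2|)_+,\ \theta(t)\big\}.
\]
On $[\ep/4,3\ep/4]$ we have $\Da w\le1/4$, $|w_x|\le1/4$ and $\sin^2(\pi x/\ep)\ge1/2$. Elsewhere $w=0$. So $w$ is a subsolution, and $u^\ep(\ep/2,1)\ge\ep/16$ for small $\ep$.
\end{proof}

In the next example the valleys of $H$ spiral around the cylinder $(\R/\Z)\times\R$. The derivative of a parabola can follow a valley, whereas a periodic derivative cannot.

\begin{proof}[Proof of Theorem \ref{th:lower}(b)]
Let $K\ge0$ be smooth and convex, equal to zero on $[-1,1]$, and growing linearly at both ends. For $n\ge2$, take $\chi_n\in C_c^\infty((2^{-n},\frac32 2^{-n}))$ with $0\le\chi_n\le1$ and $\chi_n=1$ on some interval $[p_n-\ell_n,p_n+\ell_n]$, $\ell_n>0$. Set
\[
H(y,p)=K(p)-\sum_{n\ge2}\sigma_n^\beta\chi_n(p)\cos^2\pi\Big(\frac p{\sigma_n}-y\Big),\qquad u_0(x)=\min\{|x|,1\}.
\]
Here $0<\sigma_n\le2^{-n-2}$ and $p_n/\sigma_n\in\Z$. We take $\sigma_n$ so small that two further conditions hold. First, the $p$-derivatives of order $j\le k+1$ of the $n$th term are bounded by $C\sigma_n^{\beta-j}$, with $C$ independent of $n$. Second, the numbers $\ep_n=\sigma_n^{1+\beta}/\ell_n$ satisfy
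\[
\ep_n\to0,\qquad\omega(\ep_n)\le\tfrac12\ell_n^{\beta/(1+\beta)}.
\]
The terms of the sum have disjoint supports, so $H$ has the required regularity.

We check that $\oH=0$ on $[-1,1]$. There $H\le0$, so $\oH\le0$. If $p$ lies outside all the supports, then $H(\cdot,p)=0$. If $p\in\operatorname{supp}\chi_n$, consider $q(y)=\sigma_n(y+\frac12)$ on the unit interval on which its mean is $p$, and extend it periodically. Then $|q-p|\le\sigma_n/2$ and $H(y,q(y))=0$. All jumps of $q$ are downward, so a primitive of $q$ is a supersolution at level $0$. By (F1), $\oH(p)\ge0$. It follows that $\ou=u_0$. Also $u^\ep\ge u_0$, since $u_0$ is a subsolution of \eqref{eq:ep}.

For $|x|\le\sigma_n^\beta$ and $0\le t\le1$, let
\[
w(x,t)=p_nx+\frac{\sigma_nx^2}{2\ep_n}+\frac12\sigma_n^\beta t^\alpha.
\]
Then $|w_x-p_n|\le\ell_n$ and $w_x/\sigma_n-x/\ep_n\in\Z$. Hence $H(x/\ep_n,w_x)=-\sigma_n^\beta$, and $w$ is a subsolution. Since $|w_x|\le1/2$, we have $w\le u_0$ for $t=0$ and for $|x|=\sigma_n^\beta$. Proposition \ref{prop:comp} yields
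\[
u^{\ep_n}(0,1)-\ou(0,1)\ge\tfrac12\sigma_n^\beta=\tfrac12(\ell_n\ep_n)^{\beta/(1+\beta)}\ge\omega(\ep_n)\ep_n^{\beta/(1+\beta)}.\qedhere
\]
\end{proof}

For part (c) we design a period cell that imitates the upwind difference scheme. The effective solution consists of fronts whose speeds fill the $n$th stage of a Cantor set. The next lemma will allow us to displace these fronts by an exponentially large number of periods.

Let $0<r\le1/4$. Starting from $[1,2]$, replace each interval by its two end subintervals of relative length $r$, and do this $n$ times. Label the resulting intervals $J_i$ by $i=(i_0,\dots,i_{n-1})\in\{0,1\}^n$. The digit $i_{n-1}$ records the first choice, $i_0$ records the last, and $1$ means right. Fix a smooth probability density that is positive exactly on $(0,1)$, and let $\rho_i$ be its copy on $J_i$ with mass $2^{-n}$. Define
\[
G_i(\xi)=\frac1{\Gamma(1-\alpha)}\int_\xi^\infty\big(1-(\xi/a)^{1/\alpha}\big)^{-\alpha}\rho_i(a)\,da\quad(\xi>0),\qquad G_i(\xi)=0\quad(\xi\le0),
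\]
and put $P_i(\xi)=\int_\xi^\infty\rho_i$ and $F_i(\xi)=\int_\xi^\infty G_i$. We write $\rho,P,F$ for the sums over $i$. As a function of $t$, $P_i(x/t^\alpha)$ is constant if $x\le0$, and is a superposition of unit steps at the times $(x/a)^{1/\alpha}$ if $x>0$. Hence
\begin{equation}\label{eq:PG}
\Da\big[P_i(x/t^\alpha)\big]=t^{-\alpha}G_i(x/t^\alpha).
\end{equation}
Values at $t=0$ are understood as limits.

\begin{Lem}\label{lem:cantor}
There are $r\in(0,1/4]$ and a rational number $q>1$, depending only on $\alpha$, such that the numbers $z_i=\frac14\sum_{j<n}q^j(i_j-\frac12)$ satisfy
\[
\sum_{i'}G_{i'}(\xi)\Big(\frac12+z_i-z_{i'}\Big)\ge0\qquad\text{for all }i\text{ and all }\xi\in J_i.
\]
\end{Lem}

\begin{proof}
Intervals to the left of $J_i$ contribute nothing. Those to the right form the blocks
\[
B_j=\{i':\ i'_j=1,\ i'_l=i_l\text{ for }l>j\},
\]
one for each $j$ with $i_j=0$. If there is no such $j$, we are done. The block $B_j$ has $2^j$ elements. Every point of its intervals is at distance between $\frac12r^{n-1-j}$ and $r^{n-1-j}$ from $\xi$. The kernel defining $G_{i'}$ is comparable to $(a-\xi)^{-\alpha}$ on $[1,2]$. Thus
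\[
c\,r^{\alpha j}\le G_{i'}(\xi)\le C_*c\,r^{\alpha j}\qquad\text{for }i'\in B_j,
\]
where $c>0$ is independent of $j$ and $i'$, and $C_*$ is an integer depending only on $\alpha$. Choose $q$, and then $r$, so that
\[
q=1+\frac1{2(1+C_*)},\qquad\frac{C_*q}{q-1}\sum_{d\ge1}(2qr^\alpha)^d\le1.
\]

Let $j$ be the least index with $i_j=0$, and put $w=\sum_{i'\in B_j}G_{i'}(\xi)$. For $i'\in B_j$,
\[
4(z_{i'}-z_i)=q^j-\sum_{l<j}q^l(1-i'_l).
\]
For each $l<j$, the indices with $i'_l=0$ carry at least the fraction $1/(1+C_*)$ of $w$. Hence
\[
4\sum_{i'\in B_j}G_{i'}(\xi)(z_{i'}-z_i)\le w\big(q^j-2(q^j-1)\big)=w(2-q^j).
\]
A block $B_{j+d}$ has weight at most $C_*(2r^\alpha)^dw$, and on it $4(z_{i'}-z_i)\le q^{j+d+1}/(q-1)$. These blocks together contribute at most $wq^j$. Therefore $\sum_{i'}G_{i'}(\xi)(z_{i'}-z_i)\le w/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}(c)]
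In Steps 1--3 we fix a large $n$. Constants $C$ do not depend on $n$.

\smallskip
STEP 1. We construct a cell Hamiltonian. The map $y(\xi)=\frac14(P(\xi)+2-\xi)$ is a decreasing diffeomorphism from $[1,2]$ onto $[0,\frac12]$. Define $1$-periodic Lipschitz functions $\Lambda,V$ by
\[
\Lambda(y(\xi))=\frac{4\rho(\xi)}{1+\rho(\xi)},\qquad V(y(\xi))=F(\xi),
\]
with $\Lambda=0$ and $V$ affine on $[\frac12,1]$. Then
\[
0\le\Lambda\le4,\qquad\Lambda(0)=0,\qquad\int_0^{y(\xi)}\Lambda=P(\xi),\qquad0\le V\le F(0)\le C.
\]

Put $\Theta=A^n$, where $A=A(\alpha)$ is so large that $\Theta$ bounds each of the following: $r^{-n}$, the numbers $|z_i|+1$, a common denominator of the $z_i$, the Lipschitz constants of $\Lambda$ and $V$, and
\[
\sum_i\big(\|G_i\|_{L^\infty(\R)}+\|G_i\|_{C^2([1/2,\infty))}\big).
\]
For the last quantity, substitute $a=\xi a'$ in the definition of $G_i$, so that the derivatives fall on $\rho_i$. Set
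\[
s=\frac2{1+\alpha},\qquad\ep=\ep_n=\Theta^{-9/(s-1)}.
\]
Let $H_n$ be the truncation to the range $[0,F(0)]$ of
\[
V(y)+\frac{F(0)}\ep\big[(p-\Lambda(y))_+-(-p)_+\big].
\]
It is nondecreasing in $p$, and its Lipschitz constant is at most $C\ep^{-2}$. It equals $0$ for $p\le-\ep$, equals $V(y)$ for $0\le p\le\Lambda(y)$, and equals $F(0)$ for $p\ge\Lambda(y)+\ep$.

For $p\in[-1,5]$, let $\oH_n(p)$ be the infimum of all $c$ for which $H_n(y,Z')\le c$ has a viscosity subsolution with $Z'$ periodic, of mean $p$, and taking values in $[-1,5]$. Then
\begin{equation}\label{eq:Hn}
\oH_n\le F(0),\qquad\oH_n(P(\xi)-\ep)\le F(\xi)\quad\text{for }\xi\in\R.
\end{equation}
For $\xi\in[1,2]$, the second bound follows by taking $Z'=\Lambda\mathbf 1_{[0,y(\xi)]}-\ep$ on $[0,1]$. Other values of $\xi$ reduce to $\xi=1$ or $\xi=2$.

\smallskip
STEP 2. We construct a supersolution for $H_n(x/\ep,p)$. Write $h=\ep t^{-\alpha}$, and call $t$ \emph{late} if $h\le\Theta^{-3}$. For $k\in\Z$, put
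\[
p_k(t)=\sum_iP_i(h(k-z_i)),\qquad U_k(t)=-\ep\sum_{l>k}p_l(t).
\]
By \eqref{eq:PG},
\[
f_k:=-\Da U_k=h\sum_i\sum_{l>k}G_i(h(l-z_i)).
\]
A nonzero term has $0<h(l-z_i)<2$, and then $l-z_i\ge1/\Theta$. So $f_k=0$ for $h\ge2\Theta$, and $0\le f_k\le(2+2\Theta)\Theta\le\Theta^3$ at all times.

At late times, the midpoint rule gives
\begin{equation}\label{eq:mid}
f_k\le\sum_iF_i\big(h(k+\tfrac12-z_i)\big)+Ch\le F(0)+Ch.
\end{equation}
Indeed, the mesh intervals contained in $[\frac12,\infty)$ cause a total error $C\Theta h^2\le Ch$. The others cause a total error $Ch$, since $G_i$ is nondecreasing and bounded by $C2^{-n}$ on $(-\infty,\frac34]$.

We also claim that, at late times,
\begin{equation}\label{eq:flux}
f_k\le F(\xi)+Ch\qquad\text{if }\rho(\xi)>0\text{ and }P(\xi)\ge p_k.
\end{equation}
Let $\xi\in\operatorname{int}J_i$. Distinct Cantor intervals are at least $2r^n$ apart, and $h|z_i-z_{i'}|\le2\Theta^{-2}<2r^n$. So $h(k-z_i)<\xi$ would imply $P_{i'}(h(k-z_{i'}))\ge P_{i'}(\xi)$ for every $i'$, strictly for $i'=i$. This would give $p_k>P(\xi)$. Hence $h(k-z_i)\ge\xi$. By \eqref{eq:mid} and Taylor's formula,
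\begin{align*}
f_k&\le\sum_{i'}F_{i'}\big(\xi+h(\tfrac12+z_i-z_{i'})\big)+Ch\\
&\le F(\xi)-h\sum_{i'}G_{i'}(\xi)(\tfrac12+z_i-z_{i'})+C\Theta^3h^2+Ch.
\end{align*}
Lemma \ref{lem:cantor} now gives \eqref{eq:flux}.

With $C$ as in \eqref{eq:mid} and \eqref{eq:flux}, define
\[
e(t)=\min\{\Theta^3,\ Ch+\Theta^9h^2\},\qquad b(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}e(\tau)\,d\tau.
\]
Then $\Da b=e$. We have $e\ge Ch$ at late times and $e=\Theta^3$ at all other times. Since $e\le Ch+\Theta^9h^s$ and $\alpha s<1$,
\[
b(1)\le C(\ep+\Theta^9\ep^s)\le C\ep.
\]

For $x=\ep(k+y)$ with $0\le y\le1$, set
\[
U(x,t)=\min\Big\{U_{k-1}(t)+\ep\int_0^y\Lambda,\ U_k(t)\Big\}.
\]
This is continuous, since $U_k-U_{k-1}=\ep p_k\in[0,\ep]$. We show that
\[
w^+=U+\ep(x+1)+b(t)+C'\ep
\]
is a supersolution for any constant $C'$.

We have $\Da U\ge-f_{k-1}$ where the first branch is active, and $\Da U\ge-f_k$ where the second is active. At times that are not late, the claim follows from $e=\Theta^3$ and $H_n\ge0$. Let $t$ be late. The derivative $U_x$ vanishes on $\ep\Z$, and all corners of $U(\cdot,t)$ are concave. So only points of differentiability need to be checked. If $U_x=\Lambda(y)$, then $H_n(y,w^+_x)=F(0)$, and \eqref{eq:mid} applies. Otherwise $U=U_k$ and $U_x=0<\Lambda(y)$. Then $y=y(\xi)$ with $\rho(\xi)>0$ and $P(\xi)\ge p_k$. Now $H_n(y,w^+_x)\ge V(y)=F(\xi)$, and \eqref{eq:flux} applies.

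Comparing a monotone sum with an integral gives $|U-\tilde w|\le C\ep$, where
\[
\tilde w(x,t)=-\sum_i\int(at^\alpha+\ep z_i-x)_+\,\rho_i(a)\,da.
\]
Put $g=\tilde w(\cdot,0)$ and $g_n(x)=g(x)+\ep(x+1)$. We fix $C'$, independently of $n$, so that $w^+(\cdot,0)\ge g_n$.

\smallskip
STEP 3. We construct a subsolution for $\oH_n$. Let
\[
\ow(x,t)=-\int(at^\alpha-x)_+\,\rho(a)\,da,\qquad w^-=\min\{\ow,g\}-\ep|x+1|-b(t).
\]
Then $w^-(\cdot,0)\le g_n$. With $\xi=x/t^\alpha$, we have $\ow_x=P(\xi)$ and, by \eqref{eq:PG}, $\Da\ow=-F(\xi)$.

At times that are not late, the subsolution inequality holds because $\min\{\ow,g\}$ is nonincreasing in $t$ and $\oH_n\le F(0)\le e$.

Since $\sum_iz_i=0$, we have $g=\min\{x,0\}\ge\ow$ for $|x|\ge\ep\Theta$. For $|x|<\ep\Theta$, we have $g\ge-2\ep\Theta$ and $\ow\le-(t^\alpha-x)_+$. So $\ow-\min\{\ow,g\}$ lies in $[0,2\ep\Theta]$, and it vanishes unless $|x|<\ep\Theta$ and $t^\alpha<3\ep\Theta$.

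Now let $t$ be late. If $x\le-1$, use $\Da\ow=-F(0)$ and the first bound in \eqref{eq:Hn}. If $x>-1$ and $|x|\ge\ep\Theta$, use the second bound. If $|x|<\ep\Theta$, then $\xi\le1/2$, $w^-_x=1-\ep$, and
\[
\Da\min\{\ow,g\}\le-F(\tfrac12)+C\Theta h\le-F(1).
\]
The last inequality holds for large $n$ because $F(\frac12)-F(1)\ge1/(2\Gamma(1-\alpha))$. We conclude by \eqref{eq:Hn} with $\xi=1$. Thus $w^-$ is a subsolution.

The point $3/2$ is at distance at least $1/4$ from every $J_i$. Therefore
\[
(\ow-\tilde w)(\tfrac32,1)=\ep2^{-n}\sum_{i:\,i_{n-1}=1}z_i=\frac{q^{n-1}}{16}\,\ep,
\]
and so
\begin{equation}\label{eq:gap}
(w^--w^+)(\tfrac32,1)\ge\Big(\frac{q^{n-1}}{16}-C\Big)\ep_n.
\end{equation}
The slopes of both $w^+$ and $w^-$ lie in $[-1,5]$.

\smallskip
STEP 4. We combine all $n\ge n_0$ in a single example. For $n_0$ large, choose disjoint intervals $a_n+n^{-3}[-1,5]\subset[0,1]$ with $a_n=O(n^{-2})$. Set
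\[
H(y,p)=\dist(p,[0,1])+\sum_{n\ge n_0}n^{-3}\ep_n^2\,H_n\big(y,n^3(p-a_n)\big).
\]
This function satisfies (A1), (A2), (A4) and (A5). It is nonincreasing in $p\le0$ and nondecreasing in $p\ge0$, so it is level-set convex. On the $n$th interval the other terms add up to a constant $c_n$. By (F2),
\[
\oH(a_n+n^{-3}p)\le c_n+n^{-3}\ep_n^2\,\oH_n(p)\qquad\text{for }-1\le p\le5.
\]

Choose $x_n\in\ep_n^3\Z$ so that the intervals $I_n=[x_n-n^2,x_n+n^2]$ are at least distance $1$ apart. Define
\[
T_nw(x,t)=a_n(x-x_n)+n^{-3}\ep_n^2\,w\big(\ep_n^{-2}(x-x_n),t\big)-c_n\theta(t).
\]
Then $T_nw^+$ is a supersolution of the equation in \eqref{eq:ep} with parameter $\ep_n^3$, and $T_nw^-$ is a subsolution of the equation in \eqref{eq:eff}. Both are bounded on $I_n\times[0,1]$, uniformly in $n$. The functions $T_ng_n(\cdot,0)$ are uniformly bounded and uniformly Lipschitz on $I_n$. So they are the restrictions of a single function $u_0$ satisfying (A3).

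Let $\ell$ be a Lipschitz constant of $H$, and hence of $\oH$. Let
\[
Y(t)=\sum_{j\ge0}\frac{(\ell t^\alpha)^j}{\Gamma(1+\alpha j)},\qquad Z_n(x,t)=C\exp(-n^2)\cosh(x-x_n)\,Y(t).
\]
Since $\Da Y=\ell Y$, we have $\Da Z_n\ge\ell|\partial_xZ_n|$. Thus $T_nw^++Z_n$ is still a supersolution, and $T_nw^--Z_n$ is still a subsolution. For $C$ large, Proposition \ref{prop:comp} on $I_n$ gives
\[
u^{\ep_n^3}\le T_nw^++Z_n,\qquad\ou\ge T_nw^--Z_n\qquad\text{on }I_n\times[0,1].
\]
Evaluating at $(x_n+\frac32\ep_n^2,1)$ and using \eqref{eq:gap}, we obtain
\[
\mathcal E(\ep_n^3)\ge n^{-3}\Big(\frac{q^{n-1}}{16}-C\Big)\ep_n^3-C\exp(-n^2).
\]
Finally, $\ep_n^3=\exp(-cn)$ for some $c=c(\alpha)>0$. For any $0<\gamma_0<c^{-1}\log q$, the right-hand side exceeds $(\ep_n^3)^{1-\gamma_0}$ when $n$ is large.
\end{proof}

\end{document}
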